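\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Area}{Area}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\MF}{\mathcal{MF}}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\begin{document}

\title{The limiting distance between pairs of Teichm\"uller geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit bounds for the lower and upper limits of the distance between any two Teichm\"uller rays that do not diverge, and we show that both bounds are optimal. We compute the limit for new classes of non-uniquely ergodic foliations, and we prove that on every surface of complexity at least two it can fail to exist.
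\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is an oriented surface with genus $g$ and $p$ punctures whose complexity $\xi=3g-3+p$ is positive, and $d$ is the Teichm\"uller metric on $\mc T(S)$. Let $X(t),X'(t)$ be the rays determined by quadratic differentials $q,q'$, with vertical measured foliations $V,V'$ and horizontal measured foliations $H,H'$. Our subject is the behavior as $t\to\infty$ of
$$D(t)=d(X(t),X'(t)).$$

It is known when $D$ is bounded. After work of Masur on Strebel differentials \cite{M1} and on uniquely ergodic foliations \cite{M2}, Ivanov \cite{I} proved that $D$ is bounded if $V$ and $V'$ are absolutely continuous, and that $D\to\infty$ if $i(V,V')>0$. Lenzhen and Masur \cite{LM} proved that $D\to\infty$ in all the remaining cases.

So assume that $V$ and $V'$ are absolutely continuous. Their common foliation divides the surface into cylinders and minimal domains. Let $G_1,\dots,G_k$ be the core curves of the cylinders together with \emph{all} the ergodic measures of the minimal domains, up to scale. Write $j\sim l$ if $G_j$ and $G_l$ belong to the same cylinder or minimal domain. Then
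$$V=\sum_{j\in J}a_jG_j,\qquad V'=\sum_{j\in J}a_j'G_j$$
with positive coefficients, for some $J\subset\{1,\dots,k\}$. We say that $V$ \emph{charges} $G_j$ if $j\in J$. The ratios of widths and of heights are
$$\al_j=\frac{a_j'}{a_j}\quad(j\in J),\qquad \be_l=\frac{i(G_l,H')}{i(G_l,H)}\quad(1\le l\le k).$$
Each ray also has a limit surface, built on its vertical critical graph. Let $d_\infty$ be the distance between the two limit surfaces (see \S\ref{ss:limit}), and put
\begin{align*}
L&=\max\Big\{d_\infty,\ \tfrac12\max_{j\in J}\big|\log(\al_j/\be_j)\big|\Big\},\\
U&=\max\Big\{d_\infty,\ \tfrac12\max_{j\in J,\ l\sim j}\big|\log(\al_j/\be_l)\big|\Big\}.
\end{align*}

In several cases $D(t)$ is known to converge to $L$. The first is Masur's theorem \cite{M2} that rays with the same uniquely ergodic foliation, and no loop of saddle connections, are asymptotic. The second is that of Strebel differentials, settled by Amano \cite{A1,A2} after related work of Farb and Masur \cite{FM}. The most general is due to Hu, Lyu, Miyachi and Qi \cite{HLMQ}, who assume only that each minimal domain is uniquely ergodic. They ask whether the limit exists for all absolutely continuous pairs, and whether there is a formula for it.

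Our main result needs no unique ergodicity.

\begin{introthm}\label{main}
For any two rays with absolutely continuous vertical foliations,
$$L\le\liminf_{t\to\infty}D(t)\le\limsup_{t\to\infty}D(t)\le U.$$
\end{introthm}

The part of the lower bound that involves $\al_j/\be_j$ follows from work of Walsh \cite{W1}, as Amano observed \cite{A1}. The main point is the upper bound. Note that it involves ergodic measures that $V$ does not charge. The next theorem contains the formula of \cite{HLMQ}.

\begin{introthm}\label{formula}
We have $\lim_{t\to\infty}D(t)=L$ in each of the following cases.
\begin{enumerate}[(i)]
\item On each minimal domain, either the $\be_l$ are all equal, or $V$ charges every ergodic measure and the $\al_j$ are all equal.
\item $V$ charges $\xi$ of the $G_j$, the largest possible number.
\end{enumerate}
\end{introthm}

For example, suppose $V=V'$. If $d_\infty=0$ and $i(G_l,H)=i(G_l,H')$ for all $l$, then $D(t)\to0$. If $V$ charges every $G_l$, these conditions are also necessary.

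In general neither bound in Theorem~\ref{main} can be improved. A foliation is \emph{arational} if it has positive intersection number with every curve.

\begin{introthm}\label{oscillate}
If $\xi\ge2$, there is an arational foliation with exactly two ergodic measures which has the following property. Let $V,V'$ be absolutely continuous transverse measures on it, assumed ergodic if $\xi=2$. Then any two rays with vertical foliations $V,V'$ satisfy
$$\liminf_{t\to\infty}D(t)=L,\qquad\limsup_{t\to\infty}D(t)=U.$$
Among these pairs of rays are some with $L=0$ and any prescribed $U>0$.
\end{introthm}

The restriction for $\xi=2$ is forced by Theorem~\ref{formula}(ii). When $\xi=1$ every minimal foliation is uniquely ergodic, so we obtain the answer to the question in \cite{HLMQ}.

\begin{cor}
The limit of $D(t)$ exists in $[0,\infty]$ for every pair of rays in $\mc T(S)$ if and only if $\xi=1$.
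\end{cor}

One might still hope that $L$ is always the lower limit. This fails too.

\begin{introthm}\label{apart}
Let $\xi\ge2$ and $M>0$. There are unit area quadratic differentials with the same vertical measured foliation, an ergodic measure on an arational foliation with exactly two ergodic measures, for which $L=0$ and $\lim_{t\to\infty}D(t)=U>M$.
\end{introthm}

Thus unique ergodicity in Masur's theorem cannot be weakened to ergodicity. The two rays in Theorem~\ref{apart} converge to the same point of the Gardiner--Masur boundary by \cite{W1}, and yet they stay apart. The preprint \cite{LQ} asserts that the limit of $D$ always exists and equals $\frac12\max_{j\in J}|\log(\al_j/\be_j)|$. Theorems~\ref{oscillate} and~\ref{apart} are counterexamples to that assertion. Together they also show that the numbers $\al_j,\be_l,d_\infty$ do not determine the set of limit values of $D$. We do not identify this subinterval of $[L,U]$ for every individual pair of rays.

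We now outline the proofs. Proposition~\ref{compare} gives maps $X(t)\to X'(t)$ whose dilatation is well controlled away from the critical graph. If the Teichm\"uller map has larger dilatation, its quadratic differential must keep some mass near that graph, and it then converges to a Teichm\"uller map between limit surfaces. This proves Theorem~\ref{main}. The argument is modeled on Strebel's frame mapping criterion \cite{St}. For Theorem~\ref{formula}(ii), a dimension count shows that no quadratic differential can concentrate on a set of small area.

The examples come from cylinders of very small area whose width is governed by one ergodic measure and whose circumference is governed by another. We produce them by perturbing pairs of disjoint curves and using Baire's theorem. Sequences of successively disjoint curves were used earlier to build non-uniquely ergodic laminations by Gabai \cite{Gab} and by Leininger, Lenzhen and Rafi \cite{LLR}.

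\section{Background}

\subsection{Measured foliations}
Curves are simple, essential and nonperipheral unless we say otherwise. Two elements of $\MF$ \emph{cross} if their intersection number is positive. If $\mu$ and $\nu$ do not cross, their sum is defined and $i(\mu+\nu,\cdot)=i(\mu,\cdot)+i(\nu,\cdot)$. We embed $\MF$ in some $\R^N$ by the intersection numbers with finitely many curves, and use the $\ell^1$ norm $\|\cdot\|$. An arational foliation is minimal. The nonzero elements of $\MF$ that do not cross it are its transverse measures, and they are again arational.

We use three facts. The first is due to Walsh \cite{W2,W1}, and the others are standard \cite{FLP}.
\begin{enumerate}[(F1)]
\item For $G_1,\dots,G_k$ as above, any $j$ and any $C$, some curve $c$ satisfies $i(G_j,c)>C\,i(G_l,c)$ for all $l\ne j$.
\item Let $W$ be an essential subsurface of positive complexity. The attracting foliations of pseudo-Anosov maps of $W$ are dense in $\mc{PMF}(W)$. Each is uniquely ergodic, fills $W$, and is the projective limit of the iterates of any curve in $W$.
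\item If $\ga,\de$ are disjoint curves, $r,s\ge0$, and $T$ denotes a Dehn twist, then for any curve $c$, as $n\to\infty$,
$$\tfrac1n\,T_\ga^{\lfloor rn\rfloor}T_\de^{\lfloor sn\rfloor}(c)\to r\,i(c,\ga)\ga+s\,i(c,\de)\de .$$
\end{enumerate}

\subsection{Quadratic differentials and rays}
We allow $q$ to have any positive area. If $(x,y)$ are its natural coordinates, then $X(t)$ carries the differential $q(t)$ with natural coordinates $(e^tx,e^{-t}y)$. We regard all the $X(t)$ as having the same underlying surface and the same area measure.

The map $q\mapsto(X,V)$ is a homeomorphism onto $\mc T(S)\times(\MF\setminus0)$ \cite{HM,Gar}. A pair $(V,H)$ comes from a quadratic differential if and only if every nonzero $\nu\in\MF$ crosses $V$ or $H$ \cite{GM}.

Let $\Gamma$ be the union of the zeroes, the punctures and the vertical saddle connections of $q$. A \emph{separatrix} is an infinite vertical half-leaf that starts on $\Gamma$. The components of $X\setminus\Gamma$ are the cylinders and the minimal domains. If $\nu_l$ is the transverse measure representing $G_l$, then $i(G_l,H)=\int d\nu_l|dy|$. (On a cylinder we take $\nu_l$ proportional to $|dx|$.) Distinct ergodic measures are mutually singular. So there are disjoint Borel unions of leaves $\Lambda_j$, $j\in J$, of full total area, with $|dx|=a_j\nu_j$ on $\Lambda_j$.

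Suppose $V'$ is absolutely continuous with respect to $V$. Whitehead moves change a foliation only near its critical graph. Hence there is a homeomorphism
$$h:X\setminus\Gamma\to X'\setminus\Gamma'$$
that takes leaves to leaves, matches the measures $\nu_l$ on the two surfaces, and agrees off any small neighborhood of $\Gamma$ with a homeomorphism $X\to X'$ respecting the markings.

\subsection{Extremal length and dilatation}
Extremal length is continuous on $\mc T(S)\times\MF$. Kerckhoff \cite{K} and Gardiner and Masur \cite{GM}, respectively, proved
\begin{equation}\label{eq:K}
e^{2d(X,X')}=\sup_{\mu\neq0}\frac{\Ext_{X'}(\mu)}{\Ext_X(\mu)},\qquad
\Ext_X(\nu)=\sup_{\mu\ne0}\frac{i(\nu,\mu)^2}{\Ext_X(\mu)}.
\end{equation}
Walsh \cite[Theorem 1.1]{W1} proved that for every $\mu\in\MF$,
\begin{equation}\label{eq:W}
\lim_{t\to\infty}e^{-2t}\Ext_{X(t)}(\mu)=\sum_{j\in J}\frac{a_j\,i(G_j,\mu)^2}{i(G_j,H)}.
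\end{equation}

Let $\Phi$ be the unit norm differential on $X$ of the Teichm\"uller map $X\to X'$. Let $F:X\to X'$ be any quasiconformal map respecting the markings, with pointwise dilatation $K_F$. The main inequality of Reich and Strebel (see \cite{Gar}) gives
\begin{equation}\label{eq:RS}
e^{2d(X,X')}\le\int_XK_F\,|\Phi|.
\end{equation}

\subsection{Limit surfaces}\label{ss:limit}
We recall a construction from \cite{Gu,HLMQ}. The graph $\Gamma$ with its separatrices attached is a metric ribbon graph whose boundary components are lines and circles. Glue a Euclidean half-plane to each line and a half-infinite cylinder to each circle. Call the result $\overline X_\infty$, and let $X_\infty$ be obtained from it by deleting the punctures of $S$. The components of $X_\infty$ are Riemann surfaces of finite type, one for each component of $\Gamma$.

The \emph{rescaled metric} on $X(t)$ has natural coordinates $(e^{2t}x,y)$. In this metric, any compact subset of $\overline X_\infty$ embeds in $X(t)$ for large $t$, preserving the flat structure. We use these embeddings without further notation.

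A component $Y$ of $X_\infty$ \emph{has moduli} if it is not a sphere with at most three punctures. Equivalently, it carries a nonzero integrable holomorphic quadratic differential. By the index formula, no complementary region of a component of $\Gamma$ is a disc with at most one puncture. So such a $Y$ is marked by an essential subsurface of $S$. If $V,V'$ are absolutely continuous, the same subsurface marks a component $Y'$ of $X'_\infty$. We define $d_\infty$ as the largest of the Teichm\"uller distances $d(Y,Y')$, and as $0$ if no component has moduli.

A component with moduli contains two crossing curves, neither of which crosses $V$. Therefore $d_\infty=0$ whenever $V$ crosses all curves with at most one exception.

\section{Lemmas on lengths and limits}

In this section and the next, $V$ and $V'$ are absolutely continuous. The first lemma is a consequence of Walsh's results; compare \cite[\S3]{LQ}.

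\begin{lem}\label{lem:ext}
For every $\nu\in\MF$, the function $e^{2t}\Ext_{X(t)}(\nu)$ is nondecreasing. If $\nu=G_j$ with $j\in J$, its limit is $i(G_j,H)/a_j$.
\end{lem}

\begin{proof}
By the first formula in \eqref{eq:K}, $e^{2t}\Ext_{X(t)}$ is nondecreasing and $e^{-2t}\Ext_{X(t)}$ is nonincreasing. We may therefore exchange the limit in $t$ with the supremum in the second formula. By \eqref{eq:W}, the limit for $G_j$ is
$$\sup_\mu\ i(G_j,\mu)^2\Big/\sum_{l\in J}\frac{a_l\,i(G_l,\mu)^2}{i(G_l,H)},$$
taken over all $\mu$ that cross $G_j$. This is at most $i(G_j,H)/a_j$, and (F1) gives equality.
\end{proof}

The next lemma lets us pass from the rays to their limit surfaces.

\begin{lem}\label{lem:limit}
Let $t_n\to\infty$, and let $f_n:X(t_n)\to X'(t_n)$ be $K_n$-quasiconformal maps respecting the markings, with $K_n\to K<\infty$. If $Y\subset X_\infty$ has moduli, then a subsequence converges locally uniformly on $Y$ to a $K$-quasiconformal homeomorphism $Y\to Y'$ respecting the markings.
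\end{lem}

\begin{proof}
Let $C\subset Y$ be compact and connected and contain two crossing curves. Let $C'\subset Y'$ be a compact core containing the corresponding curves. Then $f_n(C)$ meets $C'$. We claim that for large $n$ it lies in a fixed compact subset of $Y'$.

In each end of $Y'$ choose an annulus of modulus $m$ that separates the end from $C'$. If $f_n(C)$ passes through one of these annuli, it meets every closed curve going around that annulus. The preimages of these curves form a family of extremal length at most $K_n/m$. All of them are homotopically nontrivial and meet $C$.

Now take the flat metric on a fixed compact neighborhood $C_1\subset Y$ of $C$, and extend it by zero. Each curve of the family either leaves $C_1$ or is a nontrivial loop in $C_1$. So its length is at least some $r>0$ independent of $n$ and $m$. Hence $K_n/m\ge r^2/\Area(C_1)$, which is false for large $m$. This proves the claim.

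The same argument applies to $f_n^{-1}$. Uniformly quasiconformal maps into a compact part of a hyperbolic surface are locally equicontinuous. So along a subsequence $f_n$ and $f_n^{-1}$ converge to mutually inverse $K$-quasiconformal maps. The limit preserves the free homotopy class in $S$ of every closed curve in $Y$. Since $Y$ is an essential subsurface, it respects the markings of $Y$ and $Y'$.
\end{proof}

We now compare vertical lengths on $X$ and $X'$. Fix a minimal domain $\Omega$, and let $\be_-$ and $\be_+$ be the least and greatest $\be_l$ over all its ergodic measures.

Let $I\subset\Omega$ be a horizontal arc with endpoints on separatrices. On each separatrix in $\Omega$, take the shortest initial segment that ends in the interior of $I$ and contains any endpoint of $I$ lying on that separatrix. Cutting $\Omega$ along $I$ and these segments leaves finitely many rectangles with horizontal sides in $I$. We call them the \emph{$I$-rectangles}.

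Fix such an arc $I_0$, so short that we can make $h(I_0)$ horizontal by sliding along leaves. Then $h$ takes each $I_0$-rectangle $R$ to a rectangle $R'$. Define a function $b$ on $\Omega$ by $b=\operatorname{height}(R')/\operatorname{height}(R)$ on $R$. Summing over the rectangles gives
\begin{equation}\label{eq:mean}
\int_\Omega b\,d\nu_l|dy|=i(G_l,H')=\be_l\int_\Omega d\nu_l|dy|.
\end{equation}

\begin{lem}\label{lem:mean}
Consider vertical segments in $\Omega$ that do not lie on separatrices.
\begin{enumerate}[(i)]
\item For $\eta>0$, the mean of $b$ over every sufficiently long segment lies in $[\be_--\eta,\be_++\eta]$.
\item For almost every $z\in\Lambda_j\cap\Omega$, the mean of $b$ over a segment containing $z$ tends to $\be_j$ as the length of the segment tends to infinity.
\end{enumerate}
\end{lem}

\begin{proof}
Take segments whose lengths tend to infinity, and divide the counting measure of their intersections with $I_0$ by their lengths. A subsequence converges to a nonzero measure. It has no atoms, since $\Omega$ is minimal, and it is invariant under holonomy. It is thus a nonnegative combination of the ergodic measures $\nu_l$ of $\Omega$. Counting crossings of the $I_0$-rectangles and using \eqref{eq:mean}, we find that the means of $b$ converge to a weighted average of the $\be_l$. This proves (i).

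Statement (ii) is Birkhoff's theorem, in both directions along the leaf, together with \eqref{eq:mean}. If the foliation is not orientable, apply the theorem on the orientation cover. There $\nu_j$ lifts to an ergodic measure or to a sum of two that are exchanged by the deck transformation, and the lift of $b$ has mean $\be_j$ for each.
\end{proof}

\section{Comparison maps along rays}

Set
$$K_L=\max_{j\in J}\max\Big\{\frac{\al_j}{\be_j},\frac{\be_j}{\al_j}\Big\},\qquad
K_U=\max_{j\in J,\ l\sim j}\max\Big\{\frac{\al_j}{\be_l},\frac{\be_l}{\al_j}\Big\}.$$
Theorems~\ref{main} and~\ref{formula} rest on the following proposition. Maps defined on rectangles in this way go back to \cite{M2}, and are also used in \cite{HLMQ}.

\begin{prp}\label{compare}
For every $\e>0$ there are a constant $K_0$, a compact set $E\subset\overline X_\infty$ and a Borel set $B\subset X$ of area at most $\e$ with the following property. For all large $t$ there is a quasiconformal map $F_t:X(t)\to X'(t)$ respecting the markings such that, almost everywhere,
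\begin{enumerate}[(i)]
\item $K_{F_t}\le K_0$;
\item $K_{F_t}\le K_U+\e$ outside $E$;
\item $K_{F_t}\le K_L+\e$ outside $E\cup B$.
\end{enumerate}
\end{prp}

\begin{proof}
We first define a map $F$, independent of $t$, away from the critical graph. On the cylinder of $G_j$ let $F$ be affine, multiplying horizontal lengths by $\al_j$ and vertical lengths by $\be_j$.

On a minimal domain $\Omega$, let $I\subset I_0$ shrink to an interior point of $I_0$ that lies on no separatrix. The points of $I$ divide the vertical sides of the $I$-rectangles into \emph{pieces}, whose lengths all tend to infinity. A piece is of one of two kinds. A regular piece is a segment of a separatrix, and it appears on two sides. A singular piece is a path in $\Gamma$, possibly a point, together with the segments of the two adjacent separatrices up to their first points in $I$. Each piece $P$ has a counterpart $P'$ on a side of an $h(I)$-rectangle.

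Once $I$ is short, the cuts for $I$ contain the cuts for $I_0$. Then $b$ is constant on each horizontal cross-section of an $I$-rectangle $R$. If $P$ lies on a side of $R$, the ratio $|P'|/|P|$ is the mean of $b$ over any vertical segment in $R$ that spans the same heights as $P$.

Fix a small $\eta>0$. By Lemma~\ref{lem:mean}(i), all these ratios lie in $[\be_--\eta,\be_++\eta]$ when $I$ is short. By Lemma~\ref{lem:mean}(ii) and Egorov's theorem, we can also arrange the following outside a set $B$ of total area at most $\e$. If $z\in\Lambda_j$, then the two pieces at the height of $z$, on the sides of its rectangle, have ratios within $\eta$ of $\be_j$. Fix such an $I$ in each minimal domain.

Write an $I$-rectangle as $[0,w]\times[0,\ell]$. Let $\psi_0,\psi_1$ be the maps of its left and right sides that take each piece linearly to its counterpart. Let $\phi(x)$ be the $V'$-measure of $[0,x]$, so that $\phi'=\al_j$ almost everywhere on $\Lambda_j$. Map the rectangle to its counterpart by
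$$F(x,y)=\Big(\phi(x),\ \big(1-\tfrac xw\big)\psi_0(y)+\tfrac xw\psi_1(y)\Big).$$
These maps agree with $h$ on $I$, and with each other on the regular pieces. Let $\Gamma_*$ be the union of $\Gamma$ and the singular pieces, and define $\Gamma'_*$ likewise. We have obtained a homeomorphism $F$ from $X$ slit along $\Gamma_*$ to $X'$ slit along $\Gamma'_*$. Off $\Gamma_*$ it is isotopic to $h$, since in each minimal domain the two maps differ by sliding along leaves.

In the rescaled metrics of $X(t)$ and $X'(t)$, the derivative of $F$ on a rectangle is
$$\begin{pmatrix}\phi'&0\\ e^{-2t}(\psi_1-\psi_0)/w&\ (1-\frac xw)\psi_0'+\frac xw\psi_1'\end{pmatrix}.$$
The off-diagonal entry tends to $0$ uniformly. The last entry lies in $[\be_--\eta,\be_++\eta]$, and on $\Lambda_j\setminus B$ it is within $\eta$ of $\be_j$. So if $\eta$ was chosen small and $t$ is large, then $K_F\le K_U+\e$ almost everywhere, and $K_F\le K_L+\e$ off $B$. Moreover $F$ is bi-Lipschitz uniformly in $t$. Its values on the boundary of the slit surface are piecewise linear and do not depend on $t$.

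It remains to close the slits. Let $N\subset\overline X_\infty$ be a polygonal regular neighborhood of $\Gamma_*$. Choose a piecewise linear homeomorphism $\kappa$ from the closure of $\overline X_\infty\setminus N$ onto $\overline X_\infty$ slit along $\Gamma_*$, equal to the identity outside a compact set. For large $t$ it defines a map of the same kind on $X(t)$. Choose $N'$ and $\kappa'$ in the same way. Then
$$(\kappa')^{-1}\circ F\circ\kappa:X(t)\setminus N\to X'(t)\setminus N'$$
is bi-Lipschitz uniformly in $t$, and its boundary values $\partial N\to\partial N'$ are piecewise linear and independent of $t$.

By the defining property of $h$, for one large value of $t$ these boundary values extend to a piecewise linear homeomorphism $N\to N'$ for which the total map respects the markings. By continuity in $t$ the same extension works for all large $t$. Call the total map $F_t$. Its dilatation is bounded independently of $t$. It equals $F$ outside a bounded neighborhood of $\Gamma_*$ in the rescaled metric, and we take $E$ to be a compact set containing that neighborhood.
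\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lem:ext}, for $j\in J$ the ratio $\Ext_{X'(t)}(G_j)/\Ext_{X(t)}(G_j)$ tends to $\be_j/\al_j$. By \eqref{eq:K} and the symmetry of $d$,
$$\liminf e^{2D(t)}\ge K_L.$$
By Proposition~\ref{compare}, $D$ is bounded. Take any $t_n\to\infty$ for which $K_n=e^{2D(t_n)}$ converges, say to $K$, and let $f_n:X(t_n)\to X'(t_n)$ be the Teichm\"uller maps. Lemma~\ref{lem:limit} gives $K\ge e^{2d_\infty}$. This proves the lower bound.

For the upper bound we may suppose that $K>K_U+\e$ for some $\e>0$. Let $\Phi_n$ be the unit norm differential of $f_n$. By \eqref{eq:RS} and Proposition~\ref{compare},
$$K_n\le K_U+\e+K_0\int_E|\Phi_n|.$$
So $\int_E|\Phi_n|$ is bounded away from $0$ for large $n$.

A subsequence of the $\Phi_n$ converges locally uniformly on $X_\infty$ to an integrable holomorphic differential $\Phi$. The $\Phi_n$ have at most simple poles at the punctures of $S$, so by the maximum principle they also converge in $L^1(E)$. Hence $\Phi$ is nonzero on some component $Y$, which must have moduli.

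By Lemma~\ref{lem:limit}, a further subsequence of the $f_n$ converges to a map $f:Y\to Y'$ respecting the markings. The Beltrami coefficients of the $f_n$ converge almost everywhere on $Y$ to
$$\frac{K-1}{K+1}\,\frac{\overline\Phi}{|\Phi|},$$
so this is the Beltrami coefficient of $f$. Thus $f$ is a Teichm\"uller map, and $K=e^{2d(Y,Y')}\le e^{2d_\infty}$. We have shown that $K\le\max\{K_U,e^{2d_\infty}\}=e^{2U}$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
In case (i) we have $L=U$, and Theorem~\ref{main} applies.

For (ii), fix $j\in J$ and double the transverse measure $|dx|$ on $\Lambda_j$, leaving $|dy|$ alone. This gives a quadratic differential with foliations $V+a_jG_j$ and $H$. Let $X^j(t)$ be its ray. The identity map $X(t)\to X^j(t)$ has dilatation $2$ on $\Lambda_j$ and $1$ elsewhere. Let $\Phi_t^j$ be the unit norm differential of the Teichm\"uller map $X(t)\to X^j(t)$. By Theorem~\ref{main} and \eqref{eq:RS},
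$$2-o(1)\le e^{2d(X(t),X^j(t))}\le1+\int_{\Lambda_j}|\Phi_t^j|.$$
So the mass of $\Phi^j_t$ outside $\Lambda_j$ tends to $0$. Since the $\Lambda_j$ are disjoint,
\begin{equation}\label{eq:basis}
\int\Big|\sum_{j\in J}c_j\Phi_t^j\Big|\ge(1-o(1))\sum_{j\in J}|c_j|
\end{equation}
uniformly in the complex numbers $c_j$. The space of integrable holomorphic quadratic differentials on $X(t)$ has dimension $\xi$. Hence $|J|\le\xi$, and under our hypothesis the $\Phi_t^j$ form a basis for large $t$.

Write $q(t)=\sum c_j(t)\Phi_t^j$. The coefficients are bounded by \eqref{eq:basis}. Restricting to $\Lambda_j$ shows that $c_j(t)\Phi^j_t-1_{\Lambda_j}q(t)\to0$ in $L^1$. In particular $|c_j(t)|\to\Area(\Lambda_j)>0$. Using \eqref{eq:basis} again, we find a constant $C$ such that
$$\int_A|\Phi|\le C\Area(A)+o(1),$$
uniformly over all Borel sets $A$ and all unit norm holomorphic differentials $\Phi$ on $X(t)$.

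Now apply \eqref{eq:RS} to the maps of Proposition~\ref{compare}. The set $E$ has fixed area in the rescaled metric, so its $q(t)$-area tends to $0$. We obtain
$$\limsup e^{2D(t)}\le K_L+\e+(K_U+\e)C\e.$$
Letting $\e\to0$ gives $\limsup D\le L$. The lower bound of Theorem~\ref{main} finishes the proof.
\end{proof}

\section{Pairs of disjoint foliations}

From now on $\xi\ge2$. If $g\ge1$, call a curve \emph{good} when it is nonseparating. If $g=0$, call it good when it bounds a twice punctured disc. The complement of a good curve $\de$ has exactly one component $S_\de$ that is not a pair of pants. This component has complexity $\xi-1$. It contains every other curve disjoint from $\de$, and some of these are good. A foliation that fills $S_\de$ crosses every curve except $\de$.

Let $\mc P$ be the closure in $(\MF\setminus0)^2$ of the set of \emph{curve pairs} $(r\ga,s\de)$, where $r,s>0$ and $\ga,\de$ are distinct disjoint good curves. The space $\mc P$ is locally compact, so Baire's theorem applies to it. It is invariant under exchanging the two coordinates and under scaling either one. The two members of a pair in $\mc P$ do not cross.

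\begin{lem}\label{lem:P}
\begin{enumerate}[(i)]
\item If $\de$ is good, $s>0$ and $0\ne\nu\in\MF(S_\de)$, then $(\nu,s\de)\in\mc P$.
\item If $(\mu_1,\mu_2)\in\mc P$ and $u>0$, then $(\mu_1+u\mu_2,\mu_2)\in\mc P$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F2), $\nu$ is a limit of weighted good curves in $S_\de$. This gives (i).

For (ii) it is enough, by continuity, to treat a curve pair $(r\ga,s\de)$. By (F2) there is a good curve $c_2$ in $S_\ga$ that crosses $\de$. By (F2) again there is a good curve $c_1$ in $S_{c_2}$ that crosses both $\ga$ and $\de$. Put
$$f_n=T_\ga^{\lfloor nr/i(c_1,\ga)\rfloor}\,T_\de^{\lfloor nus/i(c_1,\de)\rfloor}.$$
By (F3), $f_n(c_1)/n$ tends to $r\ga+us\de$, while $f_n(c_2)/n$ tends to a positive multiple of $\de$. The curves $f_n(c_1)$ and $f_n(c_2)$ are distinct, disjoint and good.
\end{proof}

Call $(\lambda,s\de)$ a \emph{clean pair} if $\de$ is good and $\lambda$ is a uniquely ergodic foliation filling $S_\de$. By Lemma~\ref{lem:P}(i) and (F2), the clean pairs form a dense subset of $\mc P$.

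Enumerate all curves on $S$. Let $\mc O_m$ be the set of $\mu=(\mu_1,\mu_2)\in\mc P$ such that
\begin{itemize}
\item $\mu_1$ and $\mu_2$ are not proportional;
\item both cross each of the first $m$ curves;
\item every $\nu\in\MF$ of norm one that crosses neither of them is at distance less than $1/m$ from the cone $\R_{\ge0}\mu_1+\R_{\ge0}\mu_2$.
\end{itemize}
Let $\mc O=\bigcap_m\mc O_m$.

\begin{lem}\label{lem:generic}
Each $\mc O_m$ is open and dense in $\mc P$. If $\mu\in\mc O$, then $\mu_1$ and $\mu_2$ are the only two ergodic measures of an arational foliation.
\end{lem}

\begin{proof}
The first two conditions are clearly open. The third is open because the unit sphere of $\MF$ is compact and the intersection number is continuous.

A foliation that crosses neither member of a clean pair is a nonnegative combination of the two. So the first and third conditions hold on a dense set. Given a curve $c$, the clean pairs with $\de\ne c$ are still dense, since in a curve pair we may first perturb $\de$ inside $S_\ga$. For these pairs $\mu_1$ crosses $c$. By symmetry, the condition that $\mu_2$ crosses $c$ is also dense. Hence $\mc O_m$ is open and dense.

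If $\mu\in\mc O$, then $\mu_1$ is arational, and $\mu_2$ is a measure on the same foliation. The cone of all its transverse measures is $\R_{\ge0}\mu_1+\R_{\ge0}\mu_2$. The ergodic measures are the two extreme rays of this cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oscillate}]
A \emph{datum} $\tau$ consists of points $X,X'\in\mc T(S)$ and nonzero vectors $a,a'\in\R_{\ge0}^2$ with the same support $J$. If $\xi=2$ we require $|J|=1$. For $\mu\in\mc P$, consider the rays from $X$ and $X'$ with vertical foliations
$$V=a_1\mu_1+a_2\mu_2,\qquad V'=a_1'\mu_1+a_2'\mu_2.$$
Their horizontal foliations $H,H'$ and their distance $D_\tau(\mu,t)$ depend continuously on $\mu$. If $\nu\ne0$ does not cross $V$ or $V'$, it crosses $H$ and $H'$, and we put $\be(\nu)=i(\nu,H')/i(\nu,H)$. For $j\in J$ and $l\in\{1,2\}$ let
$$\rho_{jl}(\mu)=\frac12\Big|\log\frac{a_j'/a_j}{\be(\mu_l)}\Big|.$$
These functions are continuous on $\mc P$. If $\mu\in\mc O$, then $d_\infty=0$, so that $L=\max_j\rho_{jj}$ and $U=\max_{j,l}\rho_{jl}$.

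For $m\ge1$, $j\in J$ and $l\ne j$, consider the open sets
\begin{align*}
\mc A_{\tau,m}&=\{\mu:\ D_\tau(\mu,t)<\max_{j\in J}\rho_{jj}(\mu)+1/m\text{ for some }t>m\},\\
\mc B^{jl}_{\tau,m}&=\{\mu:\ D_\tau(\mu,t)>\rho_{jl}(\mu)-1/m\text{ for some }t>m\}.
\end{align*}
We claim that they are dense. By symmetry we may assume that $1\in J$ and $(j,l)=(1,2)$.

For a clean pair, $V$ has one minimal domain, which is uniquely ergodic, and at most one cylinder. It crosses every curve except $\de$, so $d_\infty=0$. By Theorem~\ref{main}, $D_\tau(\mu,t)\to\max_{j\in J}\rho_{jj}(\mu)$. Thus $\mc A_{\tau,m}$ contains every clean pair.

Next we approximate an arbitrary curve pair $(r\ga,s\de)$ by points of $\mc B^{12}_{\tau,m}$. Suppose first that $J=\{1\}$. Take
$$\mu=(r\ga+\e\de,\ s\de)$$
with $\e>0$ small. It lies in $\mc P$ by Lemma~\ref{lem:P}(ii). The curve $\de$ is the core of a cylinder of $V$ and of $V'$, with width ratio $a_1'/a_1$ and height ratio $\be(\de)=\be(\mu_2)$. By Theorem~\ref{main}, $\liminf_tD_\tau(\mu,t)\ge\rho_{12}(\mu)$, as required.

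Suppose now that $J=\{1,2\}$, so that $\xi\ge3$. Then $S_\ga$ contains a curve $c\neq\de$ disjoint from $\de$. Applying (F2) to $\de\cup c$, we find distinct disjoint curves $\de_1,\de_2$ in $S_\ga$, with $\de_1$ good, that are both as close as we like to $\de$ in $\mc{PMF}$. Take
$$\mu=(r\ga+\e\de_2,\ s_1\de_1),$$
where $s_1\de_1$ is close to $s\de$ and $\e\de_2$ is close to $0$. This pair lies in $\mc P$ by Lemma~\ref{lem:P}(i). The cylinder of $\de_2$ has width ratio $a_1'/a_1$ and height ratio $\be(\de_2)$. As the approximation improves, $\be(\de_2)$ and $\be(\mu_2)=\be(\de_1)$ tend to the same positive number. So Theorem~\ref{main} eventually gives $\liminf_tD_\tau(\mu,t)>\rho_{12}(\mu)-1/m$. The claim is proved.

Choose a countable set of data that is dense among the data of each allowed support. By Baire's theorem, some $\mu\in\mc O$ lies in all the corresponding sets $\mc A_{\tau,m}$ and $\mc B^{jl}_{\tau,m}$. For these data, Theorem~\ref{main} and the definitions give $\liminf D=L$ and $\limsup D=U$.

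An arbitrary datum $\tau$ is a limit of chosen data $\tau_n$ with the same support. Compare either ray of $\tau$ with the corresponding ray of $\tau_n$. All width and height ratios tend to $1$ as $n\to\infty$, and $d_\infty=0$. By Theorem~\ref{main}, the upper limit of the distance between these two rays tends to $0$. Since $L$ and $U$ are continuous in $\tau$, the triangle inequality gives both equalities for $\tau$.

Finally, take $V=V'=\mu_1$ and fix $X$. Every weighted curve occurs as $H'$ for some $X'$, because $\mu_1$ is arational. So by (F1) the ratio $\be_2/\be_1$ takes arbitrarily large values as $X'$ varies. It equals $1$ at $X'=X$, and $\mc T(S)$ is connected, so it takes every value greater than $1$. Scale $H'$ so that $\be_1=1$. Then $L=0$, and $U=\frac12\log\be_2$ is any prescribed positive number.
\end{proof}

In the last proof the second measure carries a cylinder only from time to time. To keep the rays apart at all times, we instead let its weight decrease slowly to zero.

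\begin{proof}[Proof of Theorem~\ref{apart}]
Given $X,X'\in\mc T(S)$ and $(V,\nu)\in\mc P$, let $X_V(t),X'_V(t)$ be the rays from $X,X'$ with vertical foliation $V$. Let $H_V,H'_V$ be their horizontal foliations and $D_V(t)$ their distance. Put
$$\be_1(V)=\frac{i(V,H'_V)}{i(V,H_V)},\qquad \be_2(V,\nu)=\frac{i(\nu,H'_V)}{i(\nu,H_V)},\qquad
\Theta(V,\nu,t)=\frac{e^{2t}\Ext_{X'_V(t)}(\nu)}{i(\nu,H'_V)}.$$
All these functions are continuous, and $\Theta$ is nondecreasing in $t$.

Fix $\mu^0\in\mc O$. As at the end of the last proof, we can choose $X,X'$ so that
\begin{equation}\label{eq:start}
\be_1>1,\qquad \be_2>e^{2M}\be_1
\end{equation}
at $\mu^0$. Let $\mc N\subset\mc P$ be a compact neighborhood of $\mu^0$ on which \eqref{eq:start} holds.

Say that $(V,\nu)$ has \emph{level $n$} if $V=\mu+\nu/n$ for some $(\mu,\nu)\in\mc O$. Such a pair lies in $\mc P$ by Lemma~\ref{lem:P}(ii). We need three properties of these pairs.

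First, every pair of level $n$ is a limit of pairs of level $n+1$. Indeed, $(\mu+(\frac1n-\frac1{n+1})\nu,\nu)$ belongs to $\mc P$, so it is a limit of points of $\mc O$.

Second, for a pair of level $n$ the measure $\nu$ is ergodic and has weight $1/n$ in $V$. By Lemma~\ref{lem:ext}, $\Theta(V,\nu,t)\to n$ and $e^{2t}\Ext_{X_V(t)}(\nu)\le n\,i(\nu,H_V)$. So by \eqref{eq:K}, for all $t\ge0$,
\begin{equation}\label{eq:persist}
e^{2D_V(t)}\ge\frac{\Theta(V,\nu,t)}{n}\,\be_2(V,\nu).
\end{equation}

Third, there are integers $m_n\to\infty$ such that, for large $n$, every pair of level $n$ in $\mc N$ lies in $\mc O_{m_n}$. Only the last condition in the definition of $\mc O_m$ needs checking. A foliation of norm one that crosses neither $V$ nor $\nu$ has the form $s\mu+s'\nu$, with $s\le1/\|\mu\|$. Its distance from $sV+s'\nu$ is at most $\|\nu\|/(n\|\mu\|)$, which is $O(1/n)$ uniformly on $\mc N$.

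For large $n_0$, the pair $(\mu^0_1+\mu^0_2/n_0,\mu^0_2)$ has level $n_0$ and lies in the interior of $\mc N$. Starting from it, we choose for $n\ge n_0$ a pair $(V_n,\nu_n)$ of level $n$, a time $T_n$, and a compact neighborhood $\mc N_n$ of $(V_n,\nu_n)$. We require that the $T_n$ increase to infinity, that the $\mc N_n$ be nested subsets of $\mc N$ with diameters tending to $0$, and that every $(V,\nu)\in\mc N_n$ satisfy
\begin{enumerate}[(a)]
\item $\Theta(V,\nu,T_n)>n-1$;
\item $|D_V(t)-D_{V_n}(t)|<1/n$ for $0\le t\le T_n$;
\item $(V,\nu)\in\mc O_{m_n}$.
\end{enumerate}
Given $(V_n,\nu_n)$, the second property lets us choose $T_n$ so that (a) holds at this pair. Continuity and the third property then give $\mc N_n$. The first property provides $(V_{n+1},\nu_{n+1})$ in the interior of $\mc N_n$.

Let $(V,\nu)$ be the common point of the $\mc N_n$. By (c) it lies in $\mc O$, so $V$ and $\nu$ are the two ergodic measures of an arational foliation. Suppose $T_n\le t\le T_{n+1}$. Apply (a) and \eqref{eq:persist} to $(V_{n+1},\nu_{n+1})\in\mc N_n$, and then apply (b) to $(V,\nu)\in\mc N_{n+1}$. This gives
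$$D_V(t)\ge\frac12\log\Big(\frac{n-1}{n+1}\,\be_2(V_{n+1},\nu_{n+1})\Big)-\frac1{n+1}.$$
Writing $\be_1,\be_2$ for the values at $(V,\nu)$, we conclude that $\liminf D_V(t)\ge\frac12\log\be_2$.

It remains to make the areas equal. Replace $H'_V$ by $H'_V/\be_1$. This replaces the second ray by $X'_V(t+s)$, where $s=\frac12\log\be_1>0$. The two differentials now have the same vertical foliation and the same area, and we scale both to have area one. For the new pair, $L=0$ and $U=\frac12\log(\be_2/\be_1)$, which exceeds $M$ by \eqref{eq:start}. By the triangle inequality,
$$\liminf D(t)\ge\tfrac12\log\be_2-s=U.$$
Theorem~\ref{main} gives $\limsup D(t)\le U$, and the proof is complete.
\end{proof}

\end{document}
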